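\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{defi}{Definition}[section]
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{exas}[defi]{Examples}
\newtheorem{rem}[defi]{Remark}
\newtheorem{conj}[defi]{Conjecture}

\title{Multisecant lines and Zak's vanishing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth variety of dimension $n$ and codimension $c$, with ideal sheaf $J_X$. We show that in the range $q<n-(j+1)(c-1)$ every class of $H^q(O_X(j))$ extends along the $(j+1)$-secant lines to $X$. When these lines fill up the space, it follows that $H^i(J_X(j))=0$ for $1\leq i\leq n-(j+1)(c-1)$. This range contains the one conjectured by Zak, in every codimension and every cohomological degree. The Severi and Palatini varieties lie just outside it. The same vanishing holds, with no assumption on secant lines, when $N\geq 3j(c-1)$. In general it can fail only if the top Chern class of the twisted normal bundle $N_X(-d)$ is zero for an integer $d$ with $N/(3c-3)<d\leq j$. This last case of the conjecture remains open.
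\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $X$ is a smooth connected subvariety of the complex projective space $\PP=\PP^N$, of dimension $n$ and codimension $c\geq 2$. Its ideal sheaf is $J_X$ and its normal bundle is $N_X$. The expected dimension of the family of $k$-secant lines to $X$ through a point is
$$\delta_k=N-1-k(c-1)=n-(k-1)(c-1).$$

\begin{defi}
1) $S_k\subset\PP$ is the union of the lines which are contained in $X$ or meet $X$ in a scheme of degree $\geq k$.

2) $X$ is $j$-normal if $H^1(J_X(j))=0$.
\end{defi}

\begin{exas}\label{exint}
Assume that $X$ is the fundamental scheme of an irreducible Cohen-Macaulay congruence of lines of order $1$ and secant index $k\geq3$. Peskine \cite{Pe} proves that $\delta_k=0$ and that $X$ is not $(k-2)$-normal.

- For $k=3$ these are the four projected Severi varieties.

- For $k=4$ there are the Palatini $3$-fold in $\PP^5$ and a $6$-fold in $\PP^9$.
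\end{exas}

Zak's theorem on linear normality \cite{Zak} says that $X$ is $1$-normal when $\delta_3>0$. The Severi varieties are thus on the boundary of a vanishing theorem. One expects the same for every secant index, and for the higher cohomology as well. We quote the conjecture from \cite{DP-Me}.

\begin{conj}[Zak]\label{zak}
If $i\geq1$, $j\geq0$ and $i+j<n/(c-1)$, then $H^i(J_X(j))=0$.
\end{conj}

We consider here the range
$$1\leq i\leq \delta_{j+2}=n-(j+1)(c-1). \eqno(*)$$
It contains Zak's range, and for $j=0$ it is the range of Barth's theorem \cite{Ba}. Our main theorem (Theorem \ref{main}) gives $H^i(J_X(j))=0$ in the whole range $(*)$ when $S_{j+1}=\PP$, and also when $N\geq 3j(c-1)$. We do not prove Conjecture \ref{zak} completely. The theorem reduces it to the varieties for which $c_c(N_X(-d))=0$ for some integer $d$ with $N/(3c-3)<d\leq j$.

In codimension $2$, Alzati and Ottaviani \cite{Al-Ot1}, \cite{Al-Ot2} obtained vanishing theorems with linear bounds, using Koszul complexes. The idea of proving $j$-normality with $(j+1)$-secant lines is due to Ran \cite{Ran2}, whose bound is quadratic in $j$. Brandigi \cite{Br} extended it to any codimension, again with a quadratic bound, under the same hypothesis $S_{j+1}=\PP$ as ours. The relation between this hypothesis and the classes $c_c(N_X(-d))$ comes from \cite{Ran1} and \cite{Br}. Closest to our method are Lopez and Ran \cite{Lo-Ra} and De Poi, Mezzetti and Sierra \cite{DMS}, who deduce normality from the irreducibility of a multiple locus. In \cite{DMS} a section of $O_X(j)$ is interpolated along the secant lines. This defines a finite cover of $\PP$, and irreducibility forces the cover to be trivial.

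We use the same interpolation, for cohomology classes of any degree, but we take the trace of the result and need no irreducibility. The point is to show that the trace restricts on $X$ to a multiple of the given class. The obstruction is carried by the $(j+2)$-secant lines, and a dimension count makes it vanish in the range $(*)$. The secant schemes may be singular, reducible or of excess dimension.

\section{Notations and Examples}

Let $G$ be the Grassmann variety of lines of $\PP$ and ${\mathcal I}\subset G\times\PP$ the incidence variety. As in \cite{Pe}, $\theta$ and $\eta$ are the hyperplane classes of $\PP$ and $G$. We use the same letters for their inverse images, and $O(j)$ means $O(j\theta)$. The relative tangent bundle of ${\mathcal I}\rightarrow G$ is $O(2\theta-\eta)$.

For $k\geq1$, let $H_k$ be the projective scheme of pairs $(L,\xi)$, where $\xi$ is an effective divisor of degree $k$ on the line $L$ and $\xi\subset X$ as schemes. Lines contained in $X$ are allowed. Let $P_k\rightarrow H_k$ be the universal line. The image of $P_k\rightarrow\PP$ is $S_k$, and its fiber over a point $p$ is denoted by $M_k(p)$. For $p\notin X$, this fiber is finite over the space $\PP^{N-1}(p)$ of lines through $p$.

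Finally, $H'_k$ is the scheme of triples $(L,\xi,x)$ with $\deg\xi=k-1$, $x\in L$ and $\xi+x\subset X$.

\begin{lem}\label{dim}
Let $p\in\PP\setminus X$.

1) Every component of $H'_k$ has dimension $\geq N-1+\delta_k$.

2) Every component of $M_k(p)$ has dimension $\geq\delta_k$.

3) Let $T$ be an irreducible variety and $x:T\rightarrow X$ a morphism. Consider the pairs $(t,\xi)$, where $\xi$ has degree $k$ on the line joining $p$ and $x(t)$, and $\xi+x(t)\subset X$. Every component of this set has dimension $\geq\dim T-k(c-1)$.
\end{lem}

\begin{proof}
Near any finite subset of $X$, the ideal $J_X$ has $c$ generators. Their vanishing on a divisor of degree $k$ of a line is locally given by $kc$ equations. In 1) and 2) these equations are imposed on smooth varieties of dimensions $2N-2+k$ and $N-1+k$. In 3) the ambient variety is a $\PP^k$-bundle over $T$. The generators, restricted to the line, are already divisible by the equation of $x(t)$, and we ask the $c$ quotients to vanish on $\xi$.
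\end{proof}

The first two of the next examples show that the bound in $(*)$ cannot be raised by one in general. The third explains why we shall need ambient varieties other than $\PP$.

\begin{exas}
1) For an elliptic quintic scroll in $\PP^4$ we have $\delta_2=1$ and $H^2(J_X)=H^1(O_X)\neq0$.

2) For the varieties of Examples \ref{exint} and $j=k-2$, we have $S_{j+1}=\PP$, $\delta_{j+2}=0$ and $H^1(J_X(j))\neq0$.

3) A hypersurface of degree $\leq j$ which contains $X$ also contains $S_{j+1}$, however large $\delta_{j+1}$ may be.
\end{exas}

\section{Extension of cohomology classes along secant lines}

We begin with two general lemmas. Let $\beta:B\rightarrow Y$ be a surjective morphism of smooth connected projective varieties of the same dimension $m$, and let ${\mathcal M}$ be a line bundle on $Y$. The trace
$$\beta_*:H^q(B,\beta^*{\mathcal M})\rightarrow H^q(Y,{\mathcal M})$$
is the transpose, for Serre duality, of the inverse image of $m$-forms. It satisfies $\beta_*\beta^*=\deg\beta$. In particular $\beta^*$ is injective.

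\begin{lem}\label{trace}
Let $E\subset Y$ be a smooth connected divisor such that $\beta^*E=\sum m_aD_a$ has simple normal crossings, and let $\beta_a:D_a\rightarrow E$ be the induced maps. Let $u\in H^q(B,\beta^*{\mathcal M})$ and $s\in H^q(E,{\mathcal M})$. If $u|_{D_a}=\beta_a^*s$ for all $a$, then
$$(\beta_*u)|_E=(\deg\beta)\,s.$$
\end{lem}

\begin{proof}
Let $z$ and $z_a$ be local equations of $E$ and $D_a$. Then $\beta^*(dz/z)-\sum m_a\,dz_a/z_a$ is regular. The inverse image of forms therefore gives a map of residue sequences
$$\begin{CD}
0@>>>K_Y@>>>K_Y(E)@>>>K_E@>>>0\\
@. @VVV @VVV @VV{(m_a\beta_a^*)}V\\
0@>>>K_B@>>>\sum_aK_B(D_a)@>>>\bigoplus_aK_{D_a}@>>>0.
\end{CD}$$
Twist by ${\mathcal M}^{-1}$. The connecting homomorphisms are dual to the restrictions to $E$ and to the $D_a$. Hence, for every $\alpha\in H^{m-1-q}(E,K_E\otimes{\mathcal M}^{-1})$,
$$\langle(\beta_*u)|_E,\alpha\rangle=\sum_am_a\langle u|_{D_a},\beta_a^*\alpha\rangle=\Big(\sum_am_a\deg\beta_a\Big)\langle s,\alpha\rangle,$$
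where $\deg\beta_a=0$ if $\beta_a$ is not surjective. The projection formula gives $\sum m_a\deg\beta_a=\deg\beta$.
\end{proof}

\begin{lem}\label{kv}
Let $Z$ be a smooth connected projective variety and $Z\rightarrow{\mathcal I}$ a morphism, generically finite onto its image. Let $f:Z\rightarrow\PP$ be the induced map. Then, for every integer $k$,
$$H^q(Z,O(k\theta-\eta))=0\quad\mbox{for } q<\dim Z-\dim f(Z).$$
\end{lem}

\begin{proof}
For $l>0$ the class $\eta+l\theta$ is nef and big on $Z$. By the Kawamata-Viehweg theorem, $K_Z(\eta+l\theta)$ has no higher cohomology. Taking $l\gg0$, we get $R^af_*K_Z(\eta)=0$ for $a>0$. Consequently $H^b(Z,K_Z(\eta-k\theta))=0$ for $b>\dim f(Z)$, and we conclude by Serre duality.
\end{proof}

Fix now $j\geq0$ and a class $s\in H^q(X,O_X(j))$. A morphism $Z\rightarrow H_{j+1}$ defines a family of lines $\pi:P_Z\rightarrow Z$ and a relative divisor $\Xi\subset P_Z$ which maps to $X$. The line bundle $O(j\theta-\Xi)$ has degree $-1$ on the fibers of $\pi$, so it has no cohomology. Hence restriction is an isomorphism
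$$H^q(P_Z,O(j))\simeq H^q(\Xi,O(j)).$$

\begin{defi}
The interpolation of $s$ over $Z$ is the class $u_Z\in H^q(P_Z,O(j))$ whose restriction to $\Xi$ is the inverse image of $s$.
\end{defi}

Being unique, the interpolation commutes with base change. We show next that it also agrees with $s$ at any further point where the line meets $X$.

\begin{pro}\label{agree}
Assume that $q<\delta_{j+2}$, or that $q=\delta_{j+2}$ and $S_{j+2}\neq\PP$. Let $Z$ be a smooth connected projective variety and $Z\rightarrow H_{j+1}$ a morphism. Let $\sigma$ be a section of $P_Z\rightarrow Z$ such that the induced map $x:Z\rightarrow\PP$ takes its values in $X$. Then $\sigma^*u_Z=x^*s$.
\end{pro}

\begin{proof}
If $\sigma(Z)\subset\Xi$, this is the definition of $u_Z$. Otherwise the closed condition $\xi+x\subset X$ holds at the general point of $Z$, hence everywhere. So $Z$ maps to an irreducible component $S$ of $H'_k$, where $k=j+2$.

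Let $\tilde S$ be a desingularization of $S$. There is a smooth connected projective variety $Z'$, generically finite and surjective over $Z$, such that $Z'\rightarrow S$ lifts to $\tilde S$. The inverse image from $Z$ to $Z'$ is injective in cohomology. It is therefore enough to treat the case $Z=\tilde S$. By Lemma \ref{dim} we now have
$$\dim Z\geq N-1+\delta_k.$$

If all the lines of the family are contained in $X$, then $P_Z$ maps to $X$. By uniqueness $u_Z$ is the inverse image of $s$, and we are done. Assume from here that the general line is not contained in $X$. Such a line carries finitely many pairs $(\xi,x)$. Hence the maps $P_Z\rightarrow{\mathcal I}$ and $\sigma(Z)\rightarrow{\mathcal I}$ are generically finite onto their images.

We write $\sigma$ for the divisor $\sigma(Z)$. The divisor $\Xi+\sigma$ maps to $X$, so we can form
$$w=u_Z|_{\Xi+\sigma}-s|_{\Xi+\sigma}\in H^q(\Xi+\sigma,O(j)).$$
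We have to show that $w|_\sigma=0$. Put $A=\sigma^*O(j\theta-\Xi)$ and consider the exact sequence
$$0\rightarrow\sigma_*A\rightarrow O_{\Xi+\sigma}(j)\rightarrow O_\Xi(j)\rightarrow0.$$
Since $w|_\Xi=0$, the class $w$ comes from some $a\in H^q(Z,A)$. Then $w|_\sigma$ is the product of $a$ by the equation of $\Xi$. In other words, $w|_\sigma$ is the restriction to $\sigma$ of the image of $\pi^*a$ in $H^q(P_Z,\pi^*A\otimes O(\Xi))$. We prove that this group is zero.

We have
$$\pi^*A\otimes O(\Xi)\simeq O(k\theta-\eta-\sigma).$$
Indeed both sides have degree $j+1$ on the fibers, and both restrict to $O(j\theta)$ on $\sigma$, whose normal bundle is $O(2\theta-\eta)$. The group in question is thus the middle term of the exact sequence
$$H^{q-1}(\sigma,O(k\theta-\eta))\rightarrow H^q(P_Z,O(k\theta-\eta-\sigma))\rightarrow H^q(P_Z,O(k\theta-\eta)).$$
The section $\sigma$ maps to $X$ and $P_Z$ maps to $S_k$. Moreover
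$$\dim Z-n\geq\delta_k+c-1>q-1,\qquad \dim P_Z-\dim S_k\geq\delta_k+N-\dim S_k>q.$$
By Lemma \ref{kv}, the two outer groups vanish.
\end{proof}

\begin{theo}[Extension Theorem]\label{ext}
Let $\Gamma$ be an irreducible projective variety, smooth along $X$, such that $X\subset\Gamma\subset S_{j+1}$. Let $\Gamma'\rightarrow\Gamma$ be a desingularization which is an isomorphism over the smooth locus. Then the restriction
$$H^q(\Gamma',O(j))\rightarrow H^q(X,O_X(j))$$
is surjective for $q<\delta_{j+2}$. If $S_{j+2}\neq\PP$, it is also surjective for $q=\delta_{j+2}$.
\end{theo}

\begin{proof}
We may assume $\Gamma\neq X$. Let $Y$ be the blowing up of $\Gamma'$ along $X$, with exceptional divisor $E$. We have
$$H^q(Y,O(j))=H^q(\Gamma',O(j)),\qquad H^q(E,O(j))=H^q(X,O_X(j)).$$
Since $\Gamma\subset S_{j+1}$, the projective morphism $Y\times_\PP P_{j+1}\rightarrow Y$ is surjective. Choose in its source an irreducible closed subvariety, generically finite and surjective over $Y$. Let $B$ be a desingularization of this subvariety on which the inverse image $\sum m_aD_a$ of $E$ has simple normal crossings, and let $\beta:B\rightarrow Y$ be the projection.

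Let $s\in H^q(X,O_X(j))$, and let $u\in H^q(B,O(j))$ be the inverse image of its interpolation by $B\rightarrow P_{j+1}$. Each $D_a$ parametrizes elements $(L,\xi)$ of $H_{j+1}$ together with a point of $L\cap X$. By Proposition \ref{agree}, $u|_{D_a}$ is the inverse image of $s$. By Lemma \ref{trace}, the class $\beta_*u/\deg\beta$ restricts to $s$.
\end{proof}

For $q=0$ and $\Gamma=\PP$, the last assertion shows that the presence of a congruence in Examples \ref{exint} is forced by the cohomology.

\begin{coro}
Assume that $k\geq2$, $\delta_k=0$ and $S_{k-1}=\PP$. If $X$ is not $(k-2)$-normal, then a $k$-secant line to $X$ passes through every point of $\PP$.
\end{coro}

\section{Hypersurfaces of low degree and the vanishing theorem}

When $S_{j+1}\neq\PP$, we try to apply Theorem \ref{ext} to a complete intersection $\Gamma$. Until the main theorem, we fix an integer $d\geq1$ with $\delta_{d+2}\geq1$. In particular $n\geq2c-1$ and $\delta_d\geq2c-1$.

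\begin{defi}
A $d$-envelope of $X$ is a scheme $\Gamma\supset X$ defined by $m\geq0$ forms of degrees $\leq d$ whose differentials are independent at every point of $X$, and such that $\Gamma\subset S_d$ as sets.
\end{defi}

We shall use the following properties of a $d$-envelope $\Gamma$.

- Every subvariety of $\PP$ of dimension $\geq c$ meets $X$. In particular every component of $\Gamma$ does. Since $X$ is connected and $\Gamma$ is smooth along $X$, the scheme $\Gamma$ is an irreducible complete intersection of codimension $m$, and $\dim\Sing\Gamma\leq c-1$. Hence $\Gamma$ is normal.

- If $m\geq c-1$, then $X$ is a complete intersection. This is clear for $m=c$. For $m=c-1$, $X$ is a Cartier divisor of $\Gamma$, and the Picard group of a complete intersection of dimension $\geq3$ is generated by $O(1)$ \cite[XII, 3.7]{SGA}.

- If $p\in\Gamma\setminus X$, then $M_d(p)$ is not empty. Its lines sweep out a cone of dimension $\geq\delta_d+1$. They lie in $\Gamma$, because the equations of $\Gamma$ vanish on $\xi+p$.

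\begin{pro}\label{smooth}
Let $\Gamma$ be a $d$-envelope and $F$ a form of degree $d$ vanishing on $X$ but not on $\Gamma$. Then $\Gamma\cap\{F=0\}$ is a $d$-envelope.
\end{pro}

\begin{proof}
Assume that the section $dF$ of $N^\vee_{X/\Gamma}(d)$ has a zero. Its zero locus then has dimension $\geq N-2c$. Choose $p\in\Gamma$ with $F(p)\neq0$. The lines of $M_d(p)$ sweep out a cone of dimension $\geq2c$, so one of them, $L$, contains a zero $x$ of $dF$.

The divisor of $F|_L$ has degree $d$ and contains $L\cap X$, hence it is equal to $L\cap X$. So $F$ generates the non zero ideal $J_XO_{L,x}$. On the other hand $F\in{\mathfrak m}_xJ_X+J_\Gamma$ at $x$, and $L\subset\Gamma$. This contradicts Nakayama's lemma.
\end{proof}

\begin{pro}\label{equation}
Let $\Gamma$ be a $d$-envelope of codimension $m\leq c-2$, not contained in $S_{d+1}$.

1) There is a projective variety $T$ of dimension $\geq c$, finite over its image in $X$, on which $N_X(-d)$ has a nowhere vanishing section.

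2) If $N\geq3d(c-1)$, there is a form of degree $d$ vanishing on $X$ but not on $\Gamma$.
\end{pro}

\begin{proof}
Put ${\mathcal N}=N_{X/\Gamma}$. Consider a line $L\subset\Gamma$, a divisor $\xi$ of $L$ contained in $X$, and a point $x\in\xi$. The restriction $J_{X/\Gamma}\rightarrow O_L(-\xi)$ induces a linear map
$$\nu_{\xi,x}:{\mathcal N}^\vee(d)|_x\rightarrow O_L(d\theta-\xi)|_x,$$
and this construction works in families.

Let $p$ be a general point of $\Gamma$, so that $p\notin X\cup S_{d+1}$. Put $M=M_d(p)$. Let $\pi:K\rightarrow M$ be the universal line and $T\subset K$ the universal divisor. For $(L,\xi)\in M$ we have $L\cap X=\xi$. Hence the natural map $x:T\rightarrow X$ is finite, and $J_XO_K=O_K(-T)$ by Nakayama's lemma.

The line bundle $O_K(d\theta-T)$ has degree $0$ on the fibers of $\pi$ and is trivial along the section defined by $p$. It therefore has a nowhere vanishing section $e$, which takes a fixed value $v\neq0$ at $p$. Dividing the maps $\nu_{\xi,x}$ by $e$, we get a nowhere vanishing section $\nu$ of $x^*{\mathcal N}(-d)$ on $T$. All components of $T$ have dimension $\geq\delta_d\geq c$. This proves 1).

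We prove 2) in four steps. Note that now $3\delta_d\geq2N-3$.

\smallskip
{\it Step 1. The lines of $M$ do not meet $\Sing\Gamma$.}

If $d=1$, then $\Gamma$ is a linear space. Let $d\geq2$. For any complete intersection, $H^a(\Gamma,\QQ)=H^a(\PP,\QQ)$ for $a<\dim\Gamma$ (Lefschetz). Since $X$ lies in the smooth locus, it has a class in $H^{2(c-m)}(\Gamma,\QQ)$, which is thus a non zero multiple of $\theta^{c-m}$. This class vanishes on $\Sing\Gamma$. Hence $\dim\Sing\Gamma\leq c-m-1$.

Assume that the $2$-secant lines to $X$ which meet a component $\Sigma$ of $\Sing\Gamma$ cover $\Gamma$. We have $\dim\Sigma+n+1\leq\dim\Gamma$. So $\Gamma$ is the join of $\Sigma$ and $X$, and the line joining general points $y\in\Sigma$ and $z\in X$ is $2$-secant. The projection of $X$ from $y$ is \'etale over a general point of its image. This line therefore contains a second point $z'\in X$, and the embedded tangent spaces satisfy $\langle T_zX,y\rangle=\langle T_{z'}X,y\rangle$. Fixing $z$ and moving $y$, we get
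$$T_y\Sigma\subset\langle z,T_{z'}X\rangle\subset\langle T_zX,y\rangle.$$
By Terracini's lemma $\dim\Gamma\leq n+1$, which contradicts $m\leq c-2$.

\smallskip
{\it Step 2. $M$ is smooth and linearly normal in $\PP^{N-1}(p)$.}

Let $Y$ be the blowing up of $\Gamma\setminus\Sing\Gamma$ along $X$, with exceptional divisor $E$. By Step 1, and since $J_XO_K=O_K(-T)$, the family $K$ maps to $Y$. This identifies $M$ with the scheme of smooth rational curves $\tilde L\subset Y$ through $p$ with $\theta\cdot\tilde L=1$ and $E\cdot\tilde L=d$. As $p$ is general, all these curves are free \cite[II, 3.10 and 3.11]{Ko}. The normal bundle $N_{\tilde L/Y}$ is thus globally generated, and it is a subsheaf of $N_{L/\PP}=O(1)^{N-1}$. So it is a sum of copies of $O(1)$ and $O$.

It follows that $M$ is smooth. Its tangent space $H^0(N_{\tilde L/Y}(-p))$ injects in $H^0(N_{L/\PP}(-p))$, so the injective map $M\rightarrow\PP^{N-1}(p)$ is an embedding. Since $2\delta_d\geq N-1$, any two components of $M$ meet, and $M$ is connected. Zak's theorem \cite{Zak} states that a smooth connected variety of dimension $r$ in $\PP^{N-1}$ is linearly normal if $3r>2(N-2)$. It applies to $M$.

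\smallskip
{\it Step 3. There is a section $\varphi\in H^0(T,x^*{\mathcal N}^\vee(d))$ with $\varphi(\nu)=1$.}

Let $\hat Y$ be the complement of the zero section in the total space of $O_Y(E-d\theta)$, and $\epsilon$ its Euler vector field. The fiber of $\hat Y$ over a point $z\in X$ is the vector space ${\mathcal N}(-d)|_z$ without its origin. The section $e^{-1}$ lifts $K\rightarrow Y$ to a morphism $g:K\rightarrow\hat Y$, whose restriction to $T$ is $\nu$. All the lifted curves pass through the same point $\hat p$.

Let ${\mathcal Q}=g^*T_{\hat Y}/T_{K/M}$ be the normal bundle of this family. On a fiber of $\pi$ it is an extension of $N_{\tilde L/Y}$ by $O$, hence again a sum of copies of $O(1)$ and $O$. The copies of $O(1)$ form a subbundle ${\mathcal Q}^+$, and ${\mathcal Q}/{\mathcal Q}^+$ is the inverse image of a vector bundle on $M$.

The tangent directions at $\hat p$ give a map $O_M(-1)\rightarrow T_{\hat p}\hat Y\otimes O_M$. Choose a splitting $T_{\hat p}\hat Y=T_pY\oplus\CC\epsilon$. The last component of this map is a section of $O_M(1)$, hence a linear form by Step 2. So there is a linear form $\omega$ on $T_{\hat p}\hat Y$, with $\omega(\epsilon)=1$, which vanishes on all these tangent directions.

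The form $\omega$ also vanishes on their first order variations. The tangent space to $M$ at $L$ is $H^0({\mathcal Q}|_L(-p))$, and the variation of the tangent direction along such a section is its derivative at $p$. These derivatives span the fiber of ${\mathcal Q}^+$ at $p$. Hence $\omega$ defines a linear form on ${\mathcal Q}/{\mathcal Q}^+$ along the section $p$, and therefore on the whole of $K$.

We obtain a map $g^*T_{\hat Y}\rightarrow O_K$. Its value on $\epsilon$ is constant on the fibers of $\pi$, hence equal to $1$. Along $T$, the tangent spaces to the fibers of $\hat Y$ over $X$ form the subbundle $x^*{\mathcal N}(-d)$, in which $\epsilon=\nu$. The restriction of our map to this subbundle is the required $\varphi$.

\smallskip
{\it Step 4. Construction of the form.}

Let $C$ be the reduced projective scheme of all $(t,L,\xi,y)$ such that
$$t\in T,\quad (L,\xi)\in H_d,\quad L\subset\Gamma,\quad x(t)\in\xi,\quad y\in L.$$
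For a general $y\in\Gamma$, the cone swept out by $M_d(y)$ meets $x(T)$, because $2\delta_d+1\geq N$, and its lines satisfy $L\cap X=\xi$. Hence the map $y:C\rightarrow\Gamma$ is surjective.

Since $O_L(d\theta-\xi)$ has degree $0$, the element $\nu_{\xi,x(t)}(\varphi(t))$ extends to a unique form of degree $d$ on $L$ vanishing on $\xi$. Evaluating this form at $y$, we get a section $\Phi\in H^0(C,y^*O(d))$.

If $y=p$, then $(L,\xi)=\pi(t)$, and $\Phi=v$ because $\varphi(\nu)=1$.

We claim that $\Phi=0$ if $y\in X$. This is clear if $y\in\xi$ or if $L\subset X$. Otherwise $\xi'=\xi+y$ is contained in $X$, and $\nu_{\xi,x(t)}$ factorizes through $\nu_{\xi',x(t)}$. It is enough to show that $b=\nu_{\xi',x(t)}(\varphi(t))$ is zero. Fix $p'\in L\setminus X$ and move the triple $(t,L,\xi')$, subject to $(L,\xi')\in M_{d+1}(p')$ and $x(t)\in\xi'$. All these lines lie in $\Gamma$. We have $\delta_d-d(c-1)\geq N/3-1>0$. By Lemma \ref{dim} 3), the given triple lies on a complete irreducible curve of such triples. The point $x(t)$ determines the triple up to finitely many choices, so it is not constant on this curve. On the corresponding family of lines, $O((d+1)\theta-\xi')$ has degree $0$ on the fibers and is trivial along $p'$, hence it is trivial. So $b$ is a section of the negative line bundle $x^*O(-1)$ on the curve, and $b=0$.

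Choose a component of $C$ dominating $\Gamma$, and let $Z\rightarrow\Gamma$ be the finite part of its Stein factorization. The section $\Phi$ descends to $Z$. As $\Gamma$ is normal, the trace of $\Phi$ is a section $F$ of $O_\Gamma(d)$. Passing to a Galois closure, we see that $F(y)$ is a sum of $\deg(Z/\Gamma)$ values taken by $\Phi$ over $y$. Hence $F$ vanishes on $X$ and $F(p)\neq0$. Finally, $F$ is the restriction of a form of degree $d$, since $\Gamma$ is a complete intersection.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{main}
Let $X\subset\PP^N$ be a smooth connected variety of dimension $n$ and codimension $c\geq2$, and let $j\geq0$. Then
$$H^i(\PP^N,J_X(j))=0\quad\mbox{for}\quad 1\leq i\leq n-(j+1)(c-1)$$
in each of the following cases.

1) The $(j+1)$-secant lines to $X$ fill up $\PP^N$.

2) $N\geq3j(c-1)$.

3) $c_c(N_X(-d))\neq0$ in $H^{2c}(X,\QQ)$ for every integer $d$ with $N/(3c-3)<d\leq j$.

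4) No integer $d$ with $N/(3c-3)<d\leq j$ divides the degree of $X$.
\end{theo}

\begin{proof}
Put $q=i-1$, so that $0\leq q<\delta_{j+2}$. Since $H^i(\PP,O(j))=0$, we have to show that $H^q(\PP,O(j))\rightarrow H^q(X,O_X(j))$ is surjective. In case 1) this is Theorem \ref{ext} for $\Gamma=\PP$. This covers $j=0$. In the other cases, we may assume that $j\geq1$ and that $X$ is not a complete intersection. All envelopes then have codimension $\leq c-2$.

Let $1\leq d\leq j$, and let $\Gamma$ be a $d$-envelope not contained in $S_{d+1}$. We claim that $N\geq3d(c-1)$. This is obvious in case 2), and for $j=1$ it follows from $\delta_3\geq1$. Let $j\geq2$. Then $\delta_4\geq1$, that is $2(c-1)\leq n-c$. By the theorem of Barth and Larsen \cite{Ba}, \cite{La}, $H^a(X,\ZZ)=H^a(\PP,\ZZ)$ for $a\leq n-c$. Hence $c_a(N_X)=\gamma_a\theta^a$ with $\gamma_a\in\ZZ$ for $a<c$. The self-intersection formula gives the same for $a=c$, with $\gamma_c=\deg X$. Therefore
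$$c_c(N_X(-d))=\Big(\sum_{a=0}^c\gamma_a(-d)^{c-a}\Big)\theta^c.$$
This class vanishes on the variety $T$ of Proposition \ref{equation} 1), whereas $\theta^c$ does not. So the sum is zero. It follows that $c_c(N_X(-d))=0$ and that $d$ divides $\deg X$. This proves the claim in cases 3) and 4).

By Propositions \ref{equation} and \ref{smooth}, such a $\Gamma$ contains a strictly smaller $d$-envelope. After finitely many steps we reach a $d$-envelope contained in $S_{d+1}$. If $d<j$, it is also a $(d+1)$-envelope. Starting from the $1$-envelope $\PP$, we obtain in this way a $j$-envelope $\Gamma\subset S_{j+1}$.

Let $U$ be the smooth locus of $\Gamma$. By Theorem \ref{ext}, the map $H^q(U,O(j))\rightarrow H^q(X,O_X(j))$ is surjective. The variety $\Gamma$ is Cohen-Macaulay, and its singular locus has codimension $\geq n-c+3\geq q+2$. Hence $H^q(U,O(j))=H^q(\Gamma,O(j))$. Finally $H^q(\PP,O(j))\rightarrow H^q(\Gamma,O(j))$ is surjective, since $\Gamma$ is a complete intersection of dimension $>q$.
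\end{proof}

\begin{rem}
If $i+j<n/(c-1)$, then $\delta_{j+2}>(i-1)(c-1)\geq i-1$. So Conjecture \ref{zak} holds in the four cases of the theorem.

Zak also asks for a description of the varieties with $H^i(J_X(j))\neq0$ and $i+j=n/(c-1)$. For $i\geq2$ and $c\geq3$ we have then $\delta_{j+2}=(i-1)(c-1)\geq i$. So for these $i$ and $c$ there is no such variety in the four cases of the theorem.
\end{rem}

The higher cohomology governs the lifting of hypersurfaces from linear sections.

\begin{coro}
Assume that $n>(j+1)(c-1)$ and that one of the four conditions of the theorem holds. Let $\Lambda\subset\PP$ be a general linear space of dimension $c$. Then every hypersurface of degree $j+1$ of $\Lambda$ containing the finite set $X\cap\Lambda$ is cut out by a hypersurface of degree $j+1$ of $\PP$ containing $X$.
\end{coro}

\begin{proof}
By the Koszul complex of $\Lambda$, it is enough to have $H^a(J_X(j+1-a))=0$ for $1\leq a\leq n$. For $a>j+1$ this follows from Kodaira's theorem. For $a\leq j+1$ we have $\delta_{j+3-a}\geq1+(a-1)(c-1)\geq a$. Each of the four conditions remains true when $j$ decreases, so Theorem \ref{main} applies.
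\end{proof}

The inequality $N\geq3d(c-1)$ was needed only to produce an equation in Proposition \ref{equation}. We expect that it is superfluous.

\begin{conj}
Assume that $\delta_{d+2}\geq1$. If a $d$-envelope $\Gamma$ of codimension $\leq c-2$ is not contained in $S_{d+1}$, then a form of degree $d$ vanishes on $X$ but not on $\Gamma$.
\end{conj}

By the proof of Theorem \ref{main}, this statement would give the vanishing in the range $(*)$ for every smooth variety, hence Conjecture \ref{zak} in full. A variety for which this vanishing fails has $j\geq2$, so $N\geq4c-2$, and it is not a complete intersection. For $c\geq3$ it would therefore contradict Hartshorne's conjecture.

\begin{thebibliography}{Al-Ot2}

\bibitem[Al-Ot1]{Al-Ot1} Alzati, A.; Ottaviani, G. A linear bound on the $t$-normality of codimension two subvarieties of $\PP^n$. J. Reine Angew. Math. 409 (1990), 35--40.

\bibitem[Al-Ot2]{Al-Ot2} Alzati, A.; Ottaviani, G. A vanishing theorem for the ideal sheaf of codimension two subvarieties of $\PP^n$. Rend. Istit. Mat. Univ. Trieste 22 (1990), 136--139.

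\bibitem[Ba]{Ba} Barth, W. Transplanting cohomology classes in complex-projective space. Amer. J. Math. 92 (1970), 951--967.

\bibitem[Br]{Br} Brandigi, C. On quadratic and higher normality of small codimension projective varieties. arXiv:math/0002140.

\bibitem[DP-Me]{DP-Me} De Poi, P.; Mezzetti, E. Congruences of lines in $\PP^5$, quadratic normality, and completely exceptional Monge-Amp\`ere equations. arXiv:0710.5110.

\bibitem[DMS]{DMS} De Poi, P.; Mezzetti, E.; Sierra, J. C. On the quadratic normality and the triple curve of three dimensional subvarieties of $\PP^5$. arXiv:0811.1515.

\bibitem[Ko]{Ko} Koll\'ar, J. Rational curves on algebraic varieties. Springer, Berlin, 1996.

\bibitem[La]{La} Larsen, M. E. On the topology of complex projective manifolds. Invent. Math. 19 (1973), 251--260.

\bibitem[Lo-Ra]{Lo-Ra} Lopez, A.; Ran, Z. On the irreducibility of secant cones, and an application to linear normality. arXiv:math/0111147.

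\bibitem[Pe]{Pe} Peskine, C. Order $1$ congruences of lines with smooth fundamental scheme. arXiv:1601.03951.

\bibitem[Ran1]{Ran1} Ran, Z. On projective varieties of codimension 2. Invent. Math. 73 (1983), 333--336.

\bibitem[Ran2]{Ran2} Ran, Z. Syst\`emes lin\'eaires complets de sections hypersurfaces sur les vari\'et\'es projectives de codimension 2. C. R. Acad. Sci. Paris 298 (1984).

\bibitem[SGA2]{SGA} Grothendieck, A. Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux. North-Holland, Amsterdam, 1968.

\bibitem[Zak]{Zak} Zak, F. L. Tangents and secants of algebraic varieties. Translations of Mathematical Monographs, 127. American Mathematical Society, Providence, RI, 1993.

\end{thebibliography}

\end{document}
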